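\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\pp}{{\mathbb P}}
\renewcommand{\L}{{\mathbb L}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\sX}{{\mathfrak X}}
\newcommand{\sY}{{\mathfrak Y}}
\newcommand{\sP}{{\mathfrak P}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\newcommand{\tG}{\widetilde G}
\newcommand{\bun}[1]{{\mathfrak{Bun}}_{#1}}
\newcommand{\kvarhat}{\widehat K_0(\mathrm{Var}_k)}
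\newcommand{\kvarhatG}{\widehat K_0^G(\mathrm{Var}_k)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Char}{char}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}
\sloppy
\title[The Motivic Tamagawa Number]{On the Motivic Tamagawa Number of Groups that are not Simply Connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behrend and Dhillon conjectured a formula for the motive of the stack of $G$-bundles on a curve, valid modulo the torsor relations for the split semisimple group $G$. We prove it, for every curve over every field, when the simple factors of $G$ are classical or of type $G_2$ and the order of $\pi_1(G)$ has no prime factors other than $2$ and the characteristic. This includes all isogeny classes of types $B$, $C$ and $D$. For $\PGL_2$ and a real conic, the formula is false without the torsor relations.
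\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$, a smooth projective geometrically connected curve $C$ of genus $g$ over $k$, and a split connected semisimple $k$-group $G$ with universal cover $\tG$. Our notation is that of Behrend and Dhillon~\cite{BD}. Thus $\mu(\sX)$ is the motive of a stack in the dimensional completion $\kvarhat$ of the Grothendieck ring, $\L$ is the motive of the affine line, and $Z(C,u)=\sum_n\mu(C^{(n)})u^n$. The ring $\kvarhatG$ is the quotient of $\kvarhat$ by the relations $\mu(P)=\mu(X)\mu(G)$, for $G$-torsors $P\to X$. We divide by the \emph{closed} ideal that they generate. This is implicit in \cite{BD}, where the relations are applied to stacks that are not of finite type.

The general conjecture of \cite{BD} asserts that
\begin{equation}\label{conj}
\mu(\bun{G,C})=|\pi_1(G)|\,\L^{(g-1)\dim G}\prod_{j=1}^r Z(C,\L^{-d_j})
\end{equation}
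in $\kvarhatG$, where $d_1,\dots,d_r$ are the degrees of the Weyl group. It is a motivic form of the theorem of Harder \cite{Ha74} and Ono \cite{Ono} that the Tamagawa number of $G$ is $|\pi_1(G)|$. Behrend and Dhillon proved \eqref{conj} for $G=\SL_n$ and for $C=\pp^1$. For vector bundles, finer results were obtained by Fedorov, Soibelman and Soibelman \cite{FSS} and by Hoskins and Pepin Lehalleur \cite{HPL}. We know of no earlier proof of \eqref{conj} with $\pi_1(G)\ne1$ and $C\neq\pp^1$.

We prove \eqref{conj} under two hypotheses on $G$, and none on $k$ or $C$:
\begin{enumerate}
\item[(i)] every simple factor of $\tG$ is of type $A$, $B$, $C$, $D$ or $G_2$;
\item[(ii)] every prime dividing $|\pi_1(G)|$ is $2$ or $\Char k$.
\end{enumerate}
So the conjecture holds over all fields for every $G$ without odd torsion primes. Examples are $\SO_n$, $\mathrm{PSO}_{2n}$, $\mathrm{PSp}_{2n}$, the spin and half-spin groups, and $\PGL_{2^a}$. In characteristic $p$ it also holds for $\PGL_{2^ap^b}$. More precisely, each of the $|\pi_1(G)|$ components of $\bun{G,C}$ has the same motive as $\bun{\tG,C}$, as was expected in \cite{BD}. We do not prove the conjecture in full; see Remark~\ref{left}.

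The difficulty is that the neutral component of $\bun{G,C}$ is, up to a gerbe, the quotient of $\bun{\tG,C}$ by a finite group of torsion points of the Jacobian, and there are no torsor relations for finite groups. We therefore compute the motive of every twisted form of $\bun{\tG,C}$ by such a group, and also the motive of the stack that parametrizes the twists.

In Section~\ref{relations} we study the torsor relations. They allow us to extend the ground field until it behaves like a finite field at the torsion primes of $G$. The construction imitates Merkurjev's towers of function fields \cite{Me}.

In Section~\ref{main} we state the theorem and reduce it to twisted bundles for simply connected groups.

In Section~\ref{circle} we count isotropic sections of a quadratic bundle by the circle method. A motivic circle method for hypersurfaces was developed by Bilu and Browning \cite{BB}. For quadrics, the torsor relations give us estimates in the dimension filtration itself.

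In Sections~\ref{sln} and~\ref{classical} we compute the twisted motives. For $\SL_n$ we adapt the matrix divisors of \cite{BGL} and \cite{BD}. For the other groups we use an induction on the rank, in the tradition of Siegel and Weil \cite{We}.

In Section~\ref{conic} we show that \eqref{conj} can fail in $\kvarhat$.

\section{The Torsor Relations}\label{relations}

Assume (i) and (ii). Let $\Sigma$ be the set of torsion primes of $G$. It consists of the primes dividing $|\pi_1(G)|$, together with $2$ if $\tG$ has a factor $G_2$ or $\Spin_m$ with $m\ge7$. A \emph{$\Sigma$-number} is a product of primes in $\Sigma$. All fields contain $k$, and cohomology is flat cohomology. All stacks have affine stabilizers and are essentially of finite type in the sense of \cite{BD}.

\subsection{Saturated fields}

For a variety $S$ over a field $K$, complete $K_0(\mathrm{Var}_S)[\L^{-1}]$ with respect to relative dimension and divide by the closed ideal of $G$-torsor relations. Call the result $R_S$, or $R_K$ if $S=\spec K$. Thus $R_k=\kvarhatG$. We write $x=O(\L^d)$ if $x$ lies in the closed subgroup generated by the $\mu(X)\L^{-n}$ for which $X\to S$ has fibres of dimension at most $n+d$.

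An identity modulo $O(\L^d)$ involves only finitely many varieties and torsors, so it spreads out from a point of $S$ to an open subset of its closure. By noetherian induction, $x=O(\L^d)$ if this holds at every point of $S$; compare \cite{FSS}. In that case the push-forward satisfies $\int_Sx=O(\L^{d+\dim S})$.

The Euler--Poincar\'e polynomial of a variety $X$ has degree $2\dim X$, and its leading coefficient is the number of geometric components of maximal dimension \cite[Ch.~2, \S3.5]{CNS}. It is multiplicative on $G$-torsors \cite[\S2]{Ek}, so it extends to $R_K$. Hence $\mu(X)=O(\L^d)$ implies $\dim X\le d$.

\begin{defn}
A $K$-variety $X$ is \textbf{monic} if $\mu(X)=\L^d+O(\L^{d-1})$ for some $d$. The field $K$ is \textbf{saturated} if every monic $K$-variety has a $K$-point.
\end{defn}

A saturated field is infinite, since cofinite subsets of the affine line are monic. Every $G$-torsor over it is monic, hence trivial.

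\begin{lemma}\label{saturate}
Every field $K$ has a saturated extension $K^*$ such that $x\in R_K$ is $O(\L^d)$ whenever its image in $R_{K^*}$ is.
\end{lemma}
\begin{proof}
A monic $X$ has a unique component of maximal dimension, by the Euler--Poincar\'e polynomial. Let $K'$ be its function field. If $x=O(\L^d)$ over $K'$, then $\mu(U)x=O(\L^{d+\dim U})$ for some dense open $U$ in that component. Since $\mu(U)\L^{-\dim U}=1+O(\L^{-1})$ is invertible, $x=O(\L^d)$. Now iterate transfinitely. An identity modulo $O(\L^d)$ over an increasing union of fields holds over one of them, so we may pass to unions.
\end{proof}

\begin{lemma}\label{fubini}
Let $\sX$ be a $K$-stack of finite type, let $\sY_j\to\sX$ be finitely many morphisms, and let $c_j\in R_K$. Suppose that the fibres satisfy $\sum c_j\mu(\sY_{j,x})=O(\L^d)$ at every point $x$ with values in a saturated field. Then $\sum c_j\mu(\sY_j)=O(\L^{d+\dim\sX})$.
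\end{lemma}
\begin{proof}
Stratifying $\sX$ by global quotients, we may assume that it is a variety $S$. Discarding substacks of very small dimension, we may assume that the $\sY_j$ are of finite type. They then have classes in $R_S$, and we apply Lemma~\ref{saturate} at each point of $S$.
\end{proof}

In particular, if all fibres of $\sY\to\sX$ over saturated fields have motive $c$, then $\mu(\sY)=c\mu(\sX)$. Summing over strata, this holds even if $\sX$ is not of finite type. A morphism that is bijective on field-valued points preserves motives.

\subsection{Central simple algebras}

\begin{lemma}\label{primedeg}
Let $K$ be saturated and $\ell\in\Sigma$. Every central simple $K$-algebra of degree $\ell$ is split.
\end{lemma}
\begin{proof}
Suppose first that $\ell$ is odd, or that $\tG$ has only factors $\SL_n$ and $\Sp_{2n}$. Choose $\mmu_\ell\subset\ker(\tG\to G)$. It projects non-trivially only to factors of these two kinds. The algebra has a class in $H^2(K,\mmu_\ell)$, whose image in $H^2$ of the centre of such a factor is a Brauer class of index dividing $\ell$. This image is therefore the class of a torsor under the adjoint group of the factor. The resulting torsor under the adjoint group of $G$ lifts to a $G$-torsor, because its class comes from $\ker(\tG\to G)$. So it is trivial, and the algebra is split.

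Otherwise $\ell=2$, and $\tG$ has a factor $G_2$ or $\Spin_m\supset G_2$ with $m\geq7$. An octonion algebra over a saturated field defines a $G$-torsor, which is trivial. So the corresponding form of that factor is split, and the octonion norm is isotropic.

Now take a quaternion algebra over $K$ with norm $N$, trace $T$ and conic $X$, and put $x=\mu(X)$. For $t\ne0$ in a saturated extension, $N\perp -tN$ is an octonion norm, so $t$ is a value of $N$. By Lemma~\ref{fubini},
\begin{equation}\label{normcount}
\L^4-\mu\{N=0\}=(\L-1)\,\mu\{N=1\}.
\end{equation}
The non-zero elements of norm $0$ form a $\Gm$-torsor over $X\times X$, which is a projective line bundle over $X$. So $\mu\{N=0\}=1+(\L^2-1)x$. The elements of norm $1$ are the $1+y$ with $T(y)+N(y)=0$. Those $y$ with $T(y)=0$ are the nilpotent elements, and contribute $1+(\L-1)x$. The others correspond, by $y\mapsto y/T(y)$, to the elements with $T=1$ and $N\ne0$. These contribute $\L^3-\L x$, since the idempotents of rank one form $X\times X$ minus the diagonal. Hence $\mu\{N=1\}=\L^3+1-x$, and \eqref{normcount} gives $x=\L+1$. So $X$ is monic and has a point.
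\end{proof}

\begin{lemma}\label{perfect}
If $p=\Char k\in\Sigma$, then every saturated field $K$ is perfect.
\end{lemma}
\begin{proof}
Suppose that $K'=K(a^{1/p})\ne K$, and put $U=(R_{K'/K}\Gm)/\Gm$. There is an exact sequence $0\to U\to\Ga^p\to\Ga\to0$ \cite[VI.5]{Oe}. The $U$-torsors over a field $F\supset K$ are the Brauer classes split by $F\otimes K'$. They are trivial for saturated $F$, by Lemma~\ref{primedeg}. Hence $\mu(U)=\L^{p-1}$.

On the other hand, $U$ is the complement in $\pp^{p-1}$ of the hypersurface $\sum_{j<p} a^jx_j^p=0$. The hyperplane $\sum a^{j/p}x_j=0$ over $K'$ maps to this hypersurface bijectively on field-valued points. So $\L^{p-1}=\mu(\pp^{p-1})-\mu(\spec K')\mu(\pp^{p-2})$, which gives $\mu(\spec K')=1$. Thus $\spec K'$ is monic, a contradiction.
\end{proof}

\subsection{Systems of quadrics}

For a quadratic form $q$ in $n$ variables over any field, put
$$\sigma(q)=\frac{\L^{1-n}\mu\{q=0\}-1}{\L-1}.$$
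This replaces the normalized Gauss sum. It is unchanged by pulling $q$ back along a linear surjection, and is divided by $\L$ when a hyperbolic plane is added to $q$. By the \emph{rank} of $q$ we mean that of its polar form.

\begin{lemma}\label{gauss}
\textup{(a)} For a quadratic map $Q:V_1\to V_2$ of vector spaces,
$$\mu\{Q=0\}=\L^{\dim V_1-\dim V_2}\int_{\lambda\in V_2^*}\sigma(\lambda Q).$$
\textup{(b)} If $2\in\Sigma$ and $q$ has rank $\rho$, then $\sigma(q)=O(\L^{-\lfloor\rho/2\rfloor})$.
\end{lemma}
\begin{proof}
For (a), count in two ways the pairs $(v,[\lambda])\in V_1\times\pp(V_2^*)$ with $\lambda Q(v)=0$. For (b) we may assume that the field is saturated. If $\rho\ge4$, a non-degenerate subspace of dimension $4$ contains a smooth conic, so a hyperbolic plane splits off by Lemma~\ref{primedeg}. If $\rho\le3$, the claim follows from $\dim\{q=0\}\le n-1$ for $q\ne0$.
\end{proof}

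Call $Q$ \emph{mixing} if, for every $\rho$, the non-zero $\lambda$ for which $\lambda Q$ has rank $\rho$ form a set of dimension at most $\rho/2-1$. This is a geometric property preserved by direct sums. It is therefore preserved by Weil restriction along separable extensions. If $2\in\Sigma$ and $Q$ is mixing, Lemma~\ref{gauss} shows that $\{Q=0\}$ is monic of dimension $\dim V_1-\dim V_2$. If this number is positive and the field is saturated, then $Q$ has a non-trivial zero.

\begin{proposition}\label{cd}
Let $K$ be saturated and $n$ a $\Sigma$-number.
\begin{enumerate}
\item[(a)] $\Br(K')[n]=0$ for every finite simple extension $K'$ of $K$.
\item[(b)] $H^j(K,A)=0$ for $j\ge2$ and every finite commutative group scheme $A$ killed by $n$.
\item[(c)] $H^2(D,\mmu_n)=0$ for every finite subscheme $D$ of $C_K$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $p=\Char k\in\Sigma$, the $p$-primary parts of (a) and (b) follow from Lemma~\ref{perfect}. Suppose that $2\in\Sigma$, and regard the norm of a quaternion algebra over $K'$ as a quadratic map over $K$. Geometrically, $K'$ becomes $\O_D$ for a divisor $D$ on the affine line. A non-zero $\lambda$ factors through a smallest $\O_{D'}$, with $0\ne D'\le D$. For each $D'$ these $\lambda$ form a set of dimension $\deg D'$, and they give rank $4\deg D'$. So the norm is mixing, and the algebra is split.

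Finite separable extensions of $K'$ are again simple over $K$, so quaternion algebras split over all of them. By the usual Sylow argument \cite[II.3.1]{Se}, $\Br(K')$ has no $2$-torsion and $K$ has $2$-cohomological dimension at most one. This proves (a) and (b). Part (c) follows from (a) and the Kummer sequence, since the residue fields of closed points of a smooth curve are simple extensions.
\end{proof}

\subsection{Gerbes}

For a finite commutative group scheme $A$ over a field, killed by a $\Sigma$-number, put $b(A)=\mu(BA)$. By Proposition~\ref{cd}(b) and Lemma~\ref{fubini}, every gerbe banded by $A$ has motive $b(A)$, and $b$ is multiplicative in short exact sequences. Clearly $b(\mmu_n)=1$. Let $J$ be the Jacobian of $C$.

\begin{proposition}\label{gerbes}
We have $b(J[n])=1$ for every $\Sigma$-number $n$.
\end{proposition}

We need a lemma. Let $\Gamma$ be a finite group, and fix a $\Gamma$-torsor over a field $K$. Twisting by it turns finite $\Gamma$-sets and $\Gamma$-modules into \'etale $K$-schemes. Call two $\Gamma$-sets $X$ and $Y$ \emph{balanced} if there is a $\Gamma$-isomorphism $\phi:\Z[\frac12]^X\to\Z[\frac12]^Y$ with the following property: for each $\gamma\in\Gamma$ of odd order, $\phi$ has unit determinant between corresponding eigenlattices of $\gamma$. The eigenlattices are taken over an unramified extension of $\Z_2$.

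\begin{lemma}\label{balanced}
Suppose that $2\in\Sigma$ and $\Char k\ne2$. If $X$ and $Y$ are balanced, then $\mu(X)=\mu(Y)$ in $R_K$.
\end{lemma}
\begin{proof}
Let $T_X=R_{X/K}\Gm$, and choose $j$ such that $2^j\phi$ is integral. The cokernel of $2^j\phi$ has the same Brauer character as $(\Z/2^j)^X$. So the kernels $A$ and $A'$ of the isogenies $2^j\phi:T_X\to T_Y$ and $2^j:T_X\to T_X$ have the same composition factors. By Hilbert's Theorem~90,
$$\mu(T_Y)=\mu(T_X)\,b(A)=\mu(T_X)\,b(A')=\mu(T_X).$$
Next, we have the identity (compare \cite{Ro})
$$\mu(T_X)\sum_{n\ge0}\mu(X^{(n)})\L^{-n}=\L^{|X|}.$$
To see it, stratify the vector space $\O(X)[t]/t^N$ by the orders of vanishing at the geometric points of $X$, and let $N\to\infty$. It follows that
$$\mu(X)-\mu(Y)=-\sum_{n\ge2}\bigl(\mu(X^{(n)})-\mu(Y^{(n)})\bigr)\L^{1-n}.$$
The sets $X^{(n)}$ and $Y^{(n)}$ are balanced by $\Sym^n\phi$, whose determinants on eigenlattices are monomials in those of $\phi$. So if $\mu(X)-\mu(Y)=O(\L^{-N})$ for all balanced pairs, the same holds with $N+1$ in place of $N$. It holds for $N=0$, hence for all $N$.
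\end{proof}

\begin{proof}[Proof of Proposition~\ref{gerbes}]
We may assume that $n$ is prime and that the field is saturated. If $n=p=\Char k$, saturated fields are perfect. For infinitesimal $A\subset\GL_N$, the fibres of $\GL_N\to\GL_N/A$ over such fields reduce to points, so $b(A)=1$. An \'etale $A$ killed by $p$ is the kernel of a Lang isogeny of a vector group, so again $b(A)=1$.

Now let $n=2\ne\Char k$ and $A=J[2]$. The Weil pairing identifies $A$ with its character group $A^\vee$. For an $A$-torsor $\alpha$ over any field, let $\widetilde\alpha$ be the set of functions $f:\alpha\to\{\pm1\}$ that transform under $A$ by a character $\chi_f$. It is a double cover of $A^\vee$. We view all these as sets acted on by the affine group $\Gamma$ of $\mathbb F_2^{2g}$. By Fourier inversion, $f\mapsto(f,\chi_f)$ defines an isomorphism
$$\phi_\alpha:\Z[\tfrac12]^{\widetilde\alpha}\longrightarrow\Z[\tfrac12]^{\alpha}\oplus\Z[\tfrac12]^{A^\vee}.$$
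An element of odd order in $\Gamma$ fixes a point of $\alpha$. So $\phi_\alpha$ and $\phi_A$ are isomorphic over the subgroup that it generates, and $\phi_\alpha\oplus\phi_A^{-1}$ balances $\widetilde\alpha\sqcup A\sqcup A^\vee$ with $\alpha\sqcup A^\vee\sqcup\widetilde A$. Since $\widetilde A=A^\vee\sqcup A^\vee$ and $A\cong A^\vee$, Lemma~\ref{balanced} gives
$$\mu(\widetilde\alpha)=\mu(\alpha)+\mu(A^\vee).$$
Integrate this over $\alpha\in BA$. The total space of $\alpha$ is a point. The total space of $\widetilde\alpha$ maps to $A^\vee$. Its fibre over the trivial character is $BA\sqcup BA$, and its fibre over any other $\chi$ is $B\ker\chi$, which has motive $b(A)$. Therefore $b(A)(\mu(A^\vee)+1)=1+b(A)\mu(A^\vee)$, that is, $b(A)=1$.
\end{proof}

\section{The Main Theorem}\label{main}

For a split simply connected group $H$ with degrees $d_j$, put
$$\mm(H)=\L^{(g-1)\dim H}\prod_jZ(C,\L^{-d_j}).$$
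This is a unit, as $Z(C,\L^{-d})=1+O(\L^{-1})$ for $d\ge2$. For $\delta\in\pi_1(G)$, let $\bun{G,C}^\delta$ be the stack of bundles of degree $\delta$.

\begin{theorem}\label{maintheorem}
If $G$ satisfies \textup{(i)} and \textup{(ii)}, then $\mu(\bun{G,C}^\delta)=\mm(\tG)$ in $\kvarhatG$ for every $\delta\in\pi_1(G)$. In particular, \eqref{conj} holds.
\end{theorem}

Let $\Pi$ be a product of groups $\mmu_n$, where the $n$ are $\Sigma$-numbers, and let $\cC\to C_K$ be a $\Pi$-gerbe. Given a homomorphism from $\Pi$ to the centre of a group $H$, let $\bun{H,\cC}$ be the stack of $H$-torsors on $\cC$ on which the inertia acts through this homomorphism. A representation of $H$ on which $\Pi$ acts by a character $\theta$ gives $\theta$-twisted vector bundles. If $\theta=1$, these are bundles on $C$. See \cite{Li} for twisted sheaves.

\begin{theorem}\label{twisted}
Let $H$ be split and simply connected, with factors of type $A$, $B$, $C$, $D$ or $G_2$. If $2\notin\Sigma$, assume that all factors are of type $A$ or $C$. Then $\mu(\bun{H,\cC})=\mm(H)$ in $R_K$, for all $K$ and $\cC$.
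\end{theorem}

\begin{proof}[Proof that Theorem~\ref{twisted} implies Theorem~\ref{maintheorem}]
Let $\Pi=\ker(\tG\to G)\cong\prod_a\mmu_{n_a}$, and let $f:C\to\spec k$ be the structure map. By the Kummer sequence, $\tau_{\ge1}Rf_*\mmu_n$ is the complex $n:\Pic_C\to\Pic_C$ in degrees $1$ and $2$. Let
$$\sP=\prod_a[\Pic_C/\Pic_C]$$
be the stack associated with $\tau_{\ge1}Rf_*\Pi$. It is a disjoint union, indexed by $\pi_1(G)$, of gerbes over $k$ banded by $\prod_aJ[n_a]$. Each has motive $1$ by Proposition~\ref{gerbes}.

Sending a $G$-bundle to its gerbe of liftings to $\tG$ defines a morphism $\bun{G,C}\to\sP$. A $K$-point of $\sP$ comes from a $\Pi$-gerbe $\cC$ on $C_K$ if an obstruction in $H^3(K,\Pi)$ vanishes. For saturated $K$ it does, by Proposition~\ref{cd}(b). Then $\bun{\tG,\cC}$ is a $\Pi$-gerbe over the fibre at this point. Since $b(\Pi)=1$, the fibre has motive $\mm(\tG)$. Now apply Lemma~\ref{fubini}.
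\end{proof}

We record two tools for the proof of Theorem~\ref{twisted}. The first is reduction theory \cite{Ha68}, applied to the associated adjoint bundle. Over an algebraically closed field, every twisted bundle has a Borel reduction whose degree lies within bounded distance of a dominant cocharacter $\nu$. We then say that it has \emph{type $\nu$}; types need not be unique. The bundles of type $\nu$ form a bounded family of dimension at most
\begin{equation}\label{typedim}
-\langle2\rho,\nu\rangle+O(1),
\end{equation}
because this bounds the dimension of the corresponding stacks of Borel bundles. Here $2\rho$ is the sum of the positive roots. In particular, $\bun{H,\cC}$ is essentially of finite type. The vector bundle associated with a representation is filtered by twisted line bundles of degrees $\langle\varpi,\nu\rangle+O(1)$, where $\varpi$ runs through the weights.

For the second tool, let $W$ be a twisted bundle of rank $i$, and let $\Quot^e(W)$ parametrize the twisted bundles $W'\supset W$ of colength $e$. The determinant defines a map $\Quot^e(W)\to C^{(e)}$.

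\begin{lemma}\label{quot}
The fibre of this map over a divisor $D$ has motive
$$\int_{D_1+\dots+D_i=D}\L^{\sum_j(j-1)\deg D_j}.$$
Hence $\sum_e\mu(\Quot^e(W))u^e=\prod_{j=0}^{i-1}Z(C,\L^ju)$.
\end{lemma}
\begin{proof}
We may assume that the field is saturated. The points of the fibre are subsheaves of $W(D)/W$, and $\cC$ is trivial over $D$ by Proposition~\ref{cd}(c). So we may take $W=\O^i$. The standard flag induces a flag on $W'$ with quotients $\O(D_j)$. Given its first $j-1$ steps and $D_j$, the choices for the next step form an affine space of dimension $(j-1)\deg D_j$.
\end{proof}

\section{Isotropic Sections}\label{circle}

In this section $2\in\Sigma$, except in Proposition~\ref{index}.

\subsection{The circle method}

Fix $\cC$, a character $\theta$ with $\theta^2=1$, a $\theta$-twisted bundle $W_0$ of rank $i\in\{1,2\}$, and a line bundle $\cN$ on $C$. Put $W=W_0\otimes\cL^{-1}$, where $\cL$ runs through the powers of an ample line bundle, and $d=\deg\cL$.

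Let $V$ be a $\theta$-twisted bundle of rank $m$, over any extension field, with a regular quadratic form $q:V\to\cN$. The radical of $q$ is zero, unless $m$ is odd and the characteristic is $2$. In that case we assume that it is the trivial line bundle. Let $\overline V$ be the quotient of $V$ by the radical, and $m'$ its rank. We assume
$$m'>2i+2.$$
Geometrically, let $\overline V$ be filtered by twisted line bundles of degrees $\nu_a+O(1)$, where the family $(\nu_a)$ is symmetric about $0$. Put $\|\nu\|=\sum_a\max(\nu_a,0)$. The constants $O(1)$ are independent of $V$ and $d$.

Call $V$ \emph{locally split} if, over saturated fields, its restriction to each finite subscheme $D$ is the standard split form, after $\cC$ and $\cN$ are trivialized over $D$.

Put $S=\Sym^2(W^*)\otimes\cN$. Restricting $q$ along maps $W\to V$ defines a quadratic map
$$Q:H^0(W^*\otimes V)\longrightarrow H^0(S).$$
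Let $Y(V)$ be its zero locus, and put $\kappa=\chi(W^*\otimes V)-\chi(S)$.

\begin{proposition}\label{count}
\begin{enumerate}
\item[(a)] For $d$ larger than a constant independent of $V$, we have $\dim Y(V)\le\kappa+i\|\nu\|+O(1)$.
\item[(b)] There is an element $c_{i,m}\in R_k$, depending only on $C$, $i$ and $m$, such that $\L^{-\kappa}\mu(Y(V))\to c_{i,m}$ as $d\to\infty$. The convergence is uniform for locally split $V$ with $\|\nu\|$ bounded.
\item[(c)] We have
$$c_{1,2n}=\frac{Z(C,\L^{1-n})}{Z(C,\L^{-n})},\qquad c_{1,2n+1}=\frac{Z(C,\L^{1-2n})}{Z(C,\L^{-2n})}.$$
\item[(d)] If $i=1$, $m'\ge6$ and $V$ is fixed, then $Q$ is mixing for large $d$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Serre duality, $\lambda\in H^0(S)^*$ is the class of a symplectic extension
$$0\longrightarrow W\otimes\omega\otimes\cN^{-1}\longrightarrow\cE\longrightarrow W^*\longrightarrow0,$$
with form valued in $\omega\otimes\cN^{-1}$. Let $\eta_1\ge\dots\ge\eta_i\ge0$ be a type of $\cE$, and put $r=id-\sum\eta_j$. Line subbundles of $\cE$ have degree at most $d+O(1)$. So $\eta_1\le d+O(1)$, and $r$ is bounded below.

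\emph{Step 1: the $\lambda$ with a given $r$ form a set of dimension at most $(i+1)r+O(1)$.} Consider the morphism from the stack of bundles for the Siegel parabolic $\mathfrak p\subset\mathfrak{gsp}_{2i}$ to the stack of $\mathrm{GSp}_{2i}$-bundles. It is smooth at our points for large $d$, because $H^1(\mathfrak{gsp}_{2i}/\mathfrak p)=0$. Its relative dimension is $h^0(S)+O(1)=i(i+1)d+O(1)$. Fixing the Levi bundle changes dimension bounds by $O(1)$. The claim now follows from \eqref{typedim} and the inequality $\langle2\rho,\eta\rangle\ge(i+1)\sum\eta_j$.

\emph{Step 2: with $h^1=h^1(W^*\otimes V)$, the rank of $\lambda Q$ is at least}
$$m'r+2h^1-2i\|\nu\|-O(1).$$
For large $d$, the map $H^0(W^*\otimes V)\to H^0(W^*\otimes\overline V)$ is onto, and $h^1=h^1(W^*\otimes\overline V)$. The polar form of $\lambda Q$ is given by the connecting homomorphism on $H^0(W^*\otimes\overline V)$ of the extension tensored with $\overline V$. By Serre duality, its rank is
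$$h^0(W^*\otimes\overline V)-h^0(\cE\otimes\overline V)+h^1=im'd+2h^1-h^0(\cE\otimes\overline V)+O(1).$$
Using the two filtrations and the symmetry of $(\nu_a)$, we get
$$h^0(\cE\otimes\overline V)\le\sum_{j,a}\max(\eta_j,|\nu_a|)+O(1)\le m'\sum_j\eta_j+2i\|\nu\|+O(1),$$
which proves the claim.

Lemma~\ref{gauss} gives $\L^{-\kappa}\mu(Y(V))=\L^{h^1}\int\sigma(\lambda Q)$. Since $m'\geq 2i+3$, Steps 1 and 2 show that the $\lambda$ with $r\ge r_0$ contribute
\begin{equation}\label{minor}
O\bigl(\L^{i\|\nu\|-r_0/2+O(1)}\bigr).
\end{equation}
This proves (a).

\emph{Step 3: conductors.} Fix $e_0$ and let $d$ be large. Say that $\lambda$ has \emph{conductor} $D$, with $\deg D\le e_0$, if it factors through $H^0(S|_D)$ but through no smaller divisor. Choose a line bundle $\mathcal A$ of degree at least $2g+e_0$. Then
$$\{a\in H^0(\mathcal A):\lambda(a\cdot H^0(S\otimes\mathcal A^{-1}))=0\}=H^0(\mathcal A(-D)).$$
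So the conductor is unique, and is defined over every field of definition of $\lambda$.

We claim that, for large $d$, every $\lambda$ with $r\le r_0$ has a conductor of degree at most $r_0+O(1)$. The Borel reduction of $\cE$ contains a Lagrangian $\cF$ of degree at least $id-r_0-O(1)$. The map $\cF\to W^*$ is injective, for otherwise $\deg\cF\le(i-2)d+O(1)$. So $\cF\supset W^*(-D)$ for some $D$ of degree at most $r_0+O(1)$, and the extension splits over $W^*(-D)$. Hence $\lambda$ kills the image of $H^0(W^*\otimes W^*\otimes\cN(-D))$. For large $d$, this image is $H^0(S(-D))$.

\emph{Proof of \textup{(b)}.} Let $\|\nu\|$ be bounded and $d$ large. Then $h^1=0$, and $H^0(W^*\otimes V)$ surjects onto the sections over each $D$ of degree at most $e_0$. If $\lambda$ has conductor $D$, then $\sigma(\lambda Q)$ depends only on the restrictions of our data to $D$. Over a saturated field these are the standard split data. By Lemma~\ref{fubini}, the integral over the $\lambda$ with conductor of degree at most $e_0$ is therefore an element $c^{(e_0)}$ of $R_k$ that depends only on $C$, $i$, $m$ and $e_0$. By Step~3 and \eqref{minor},
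$$\L^{-\kappa}\mu(Y(V))=c^{(e_0)}+O(\L^{-e_0/2+O(1)})$$
for $d$ large in terms of $e_0$. Taking trivial bundles over $k$ shows that the $c^{(e_0)}$ converge, and (b) follows.

\emph{Proof of \textup{(c)}.} Write $Z(u)=Z(C,u)$. Stratifying $\O_D$ by the divisor of zeros gives
$$\Phi(u):=\sum_eu^e\int_{D\in C^{(e)}}\mu(\O_D^\times)=\frac{Z(\L u)}{Z(u)}.$$
The functionals on $\O_D$ with conductor $D$ form a torsor under $\O_D^\times$. For each of them, $\lambda(xy)$ is hyperbolic of rank $2\deg D$. Hence $c_{1,2n}=\Phi(\L^{-n})$. Likewise $c_{1,2n+1}=\Psi(\L^{-n})$, where $\Psi$ is the generating series for the integrals of $\sigma(\lambda(z^2))$ over $\lambda$ of conductor $D$.

By Lemma~\ref{gauss}(a), $\Psi(u)Z(u)$ is the generating series for the motives of $\{z\in\O_D:z^2=0\}$. Let $D_1$ be the divisor of zeros of $z$ in $D$, and write $D=D_1+D_2$. The $z$ with given $D_1$ form a torsor under $\O_{D_2}^\times$, and $z^2=0$ if and only if $D_2\le D_1$. So $\Psi(u)Z(u)=\Phi(u^2)Z(u)$, and $c_{1,2n+1}=\Phi(\L^{-2n})$.

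\emph{Proof of \textup{(d)}.} The $\lambda$ with conductor of degree $e$, where $1\le e\le e_0$, form a set of dimension $2e$, and give rank $m'e\ge4e+2$. If $e_0$ is large, all other non-zero $\lambda$ have large $r$, and Steps 1 and 2 apply.
\end{proof}

\subsection{Period and index}

\begin{proposition}\label{index}
Let $K$ be saturated, and let $\theta$ be a character of $\Pi$ with $\theta^n=1$. Then there is a $\theta$-twisted bundle of rank $n$ on $\cC$.
\end{proposition}
\begin{proof}
On a smooth curve, a twisted bundle of rank $n$ exists if and only if the index of the Brauer class over the function field divides $n$ \cite{Li}. So it suffices to show, for every smooth projective geometrically connected curve $C$ over $K$ and every $\ell\in\Sigma$, that a class $\xi\in\Br(C)$ of order $\ell^a$ has index dividing $\ell^a$. If $\ell=\Char k$, then $K$ is perfect, and $\xi$ is split by $K(C)^{1/\ell^a}$, which has degree $\ell^a$. So let $\ell=2\ne\Char k$.

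For $a=1$ we use Albert forms, as one does over $C_2$-fields \cite{Ar}. By Tsen's theorem, $\xi$ is split by a finite Galois extension of $K$. An extension of odd degree does not change the index. Passing to a Sylow subgroup and descending a tower of quadratic extensions, it suffices to show the following: if $K'/K$ is finite separable and $\xi_{K'}$ has index dividing $4$, then it has index at most $2$.

Represent $\xi$ by a $\mmu_2$-gerbe, and take a twisted bundle $U$ of rank $4$ over $K'$. Then $V=\Lambda^2U$ is untwisted, and the Pfaffian is a regular quadratic form on it with values in $\det U$. By Proposition~\ref{count}(d), with $W_0=\O$, the map $Q$ is mixing for large $d$. So is its Weil restriction to $K$. Hence $Q$ has a non-trivial zero over $K'$. This is a decomposable rational section of $\Lambda^2U$, and defines a twisted subbundle of rank $2$.

For $a>1$, induction gives a bundle $U$ of rank $2^{a-1}$ twisted by $2\xi$. For $\cL$ sufficiently ample, a general section of $\End(U)\otimes\cL$ has a smooth geometrically connected spectral curve $C'\to C$ of degree $2^{a-1}$. Indeed, a singularity over a given point is a condition of codimension two on $1$-jets, and $K$ is infinite. The bundle $U$ is the direct image of a twisted line bundle on $C'$, so $2\xi$ vanishes on $C'$. By the case $a=1$, the class $\xi$ has index at most $2$ on $C'$, and so index dividing $2^a$ on $C$.
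\end{proof}

\section{The Case of $\SL_n$}\label{sln}

In proving Theorem~\ref{twisted}, we may assume that $K$ is saturated and $H$ is simple. Here we take $H=\SL_n$. Then $\bun{H,\cC}$ classifies $\theta$-twisted bundles $V$ of rank $n$ with trivialized determinant, where $\theta^n=1$. Proposition~\ref{index} provides a $\theta$-twisted bundle $W_0$ of rank $n$. Put $W=W_0\otimes\cL^{-1}$, $\mathcal M=\det W^*$ and $e=\deg\mathcal M$. Let $\sY$ classify the pairs consisting of $V$ and an injection $W\to V$. We compute $\mu(\sY)$ in two ways as $e\to\infty$.

A point of $\sY$ is a point of $\Quot^e(W)$ together with a section of $\mathcal M$ that cuts out its divisor. By Lemma~\ref{quot},
$$\mu(\sY)=\int_{D_1,\dots,D_{n-1}}\L^{\sum_{j=1}^n(j-1)e_j}\bigl(\L^{h^0(\mathcal M(-D_1-\dots-D_{n-1}))}-1\bigr),$$
where $e_j=\deg D_j$ for $j<n$, and $e_n=e-\sum_{j<n}e_j\geq0$. Divide by $\L^{ne+1-g}$. The term indexed by $(e_1,\dots,e_{n-1})$ is then $O(\L^{-\sum_{j<n}e_j+O(1)})$, uniformly in $e$. By Riemann--Roch, it converges to $\prod_{j<n}\mu(C^{(e_j)})\L^{(j-1-n)e_j}$. Hence
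$$\L^{-ne-1+g}\mu(\sY)\longrightarrow\prod_{j=2}^nZ(C,\L^{-j}).$$

Now project $\sY$ to $\bun{H,\cC}$, and put $\chi=\chi(W^*\otimes V)=ne+n^2(1-g)$. If $W$ injects into $V$, then $\End(W_0)\subset W^*\otimes V$ has torsion quotient, so $h^1(W^*\otimes V)\le h^1(\End W_0)$. Thus all fibres have dimension at most $\chi+O(1)$. Over a substack of finite type, $h^1$ vanishes for large $e$. There the non-injective maps have codimension tending to infinity, as one sees by evaluating at many points of $C$. Therefore $\L^{-\chi}\mu(\sY)\to\mu(\bun{H,\cC})$. Comparing the two limits gives $\mu(\bun{H,\cC})=\mm(\SL_n)$.

\section{The Case of $\Sp_{2n}$, $\Spin_m$ and $G_2$}\label{classical}

We finish the proof of Theorem~\ref{twisted} by induction on $\dim H$, for all fields and gerbes at once. Let $m$ be the dimension of the standard representation of $H$. For $G_2$, this is the space of octonions of trace zero. The group $\Pi$ acts on it by a character $\theta$ with $\theta^2=1$.

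In each row of the following table, the variety of isotropic $i$-planes in this representation is $H/P$, for a parabolic subgroup $P$ with unipotent radical $U$ and Levi subgroup $M$. The action on the $i$-plane gives an exact sequence $1\to H'\to M\to\GL_i\to1$, and $M$ acts on $\det\operatorname{Lie}U$ by the $s$-th power of the determinant of $\GL_i$.
$$
\begin{array}{c|l|c|c|c|c}
 &H&i&H'&s&c\\ \hline
1&\Sp_m,\ m\ge4&1&\Sp_{m-2}&m&1\\
2&\Spin_m,\ m\ge7&1&\Spin_{m-2}&m-2&c_{1,m}\\
3&G_2,\ m=7&1&\SL_2&5&c_{1,7}\\
4&\Sp_m,\ m\ge4&2&\Sp_{m-4}&m-1&c_{1,2m}\\
5&\Spin_m,\ m\ge8\text{ even}&2&\Spin_{m-4}&m-3&c_{2,m}
\end{array}
$$
In rows 1--3 we assume that $\theta=1$, and take $W_0=\O$. In rows 4 and 5 we allow any $\theta$, and take a $\theta$-twisted bundle $W_0$ of rank $2$ from Proposition~\ref{index}. Rows 2--5 are used only when $2\in\Sigma$. Recall that $\Spin_4=\SL_2\times\SL_2$, $\Spin_5=\Sp_4$ and $\Spin_6=\SL_4$.

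\begin{proposition}\label{recursion}
In each row,
$$c\,\mu(\bun{H,\cC})=\mm(H')\,\L^{(g-1)(\dim H-\dim H')}\prod_{j=0}^{i-1}Z(C,\L^{j-s}).$$
\end{proposition}
\begin{proof}
Put $W=W_0\otimes\cL^{-1}$, $d=\deg\cL$ and $e=-\deg W$. Let $\sY$ classify the pairs consisting of $E\in\bun{H,\cC}$ and an injection, with isotropic image, of $W$ into the associated bundle $V$.

\emph{First count.} Saturating the image gives a bundle $W'\supset W$ and a reduction of $E$ to $P$. So $\sY$ is stratified by the pull-backs of $\bun{P,\cC}\to\bun{\GL_i,\cC}$ to the schemes $\Quot^a(W)$, for $a\geq0$. The group $U$ is filtered by linear representations of $M$. Hence the fibres of $\bun{P,\cC}\to\bun{M,\cC}$ have motive
$$\L^{-\chi(\operatorname{Lie}U)}=\L^{s(e-a)+(g-1)\dim U}.$$

Let $M_1$ be the kernel of the map from $M$ to the adjoint group of $H'$. It is an extension of $\GL_i$ by the centre $\Pi'$ of $H'$, and $M=(M_1\times H')/\Pi'$. The twisted liftings of $W'$ to $M_1$ form a $\Pi'$-gerbe on $C$, and the liftings of $W'$ to $M$ are the $H'$-bundles twisted by this gerbe. The order of $\Pi'$ is a power of $2$, and in row~1 no gerbe is needed because $M=\Gm\times H'$. By induction, the fibres of $\bun{M,\cC}\to\bun{\GL_i,\cC}$ have motive $\mm(H')$. Lemma~\ref{quot} now gives
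\begin{equation}\label{first}
\mu(\sY)=\mm(H')\,\L^{se+(g-1)\dim U}\prod_{j=0}^{i-1}Z(C,\L^{j-s}).
\end{equation}

\emph{Second count.} The fibre of $\sY$ over $E$ is the locus of injective maps in the variety $Y$ of all isotropic maps $W\to V$. In row~1, $Y=H^0(W^*\otimes V)$. In rows 2, 3 and 5, $Y$ is the variety $Y(V)$ of Section~\ref{circle}. In row~4, $Y=Y(W_0^*\otimes V)$, formed with the line bundle $\cL^{-1}$ in place of $W$. Here $W_0^*\otimes V$ is untwisted of rank $2m$, and the symplectic form of $V$ gives it a regular quadratic form with values in $\det W_0^*$. The condition $m'>2i+2$ of Section~\ref{circle} holds in each of rows 2--5.

These quadratic bundles are locally split. Indeed, over a saturated field, $\cC$ is trivial on every finite subscheme $D$. In row~4, $W_0$ and $V$ are then trivial on $D$. In the other rows, $V|_D$ comes from an $\SO_m$-torsor. This torsor is trivial, because by Proposition~\ref{cd}(a) regular forms of rank at least $3$ over the residue fields of $D$ are isotropic.

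In every row, Riemann--Roch shows that the expected dimension of $Y$ is
$$\kappa=se+(1-g)(\dim H-\dim H'-\dim U).$$
Over a substack of finite type, $\L^{-\kappa}\mu(Y)\to c$ uniformly, by Proposition~\ref{count}(b), or by Riemann--Roch in row~1. The non-injective maps do not affect this limit. For $i=1$ there is only the zero map. For $i=2$, evaluation at $d-O(1)$ points of $C$ shows that the maps of rank at most one form a set of dimension at most $2md-(m-1)d+O(1)$. This is negligible, because $\kappa=2sd+O(1)$ and $2s>m+1$.

It remains to bound the contribution of very unstable bundles, uniformly in $d$. Let $E$ have type $\nu$, and let $\|\nu\|$ be the sum of the positive values taken on $\nu$ by the weights of the standard representation. Then $\dim Y\le\kappa+i\|\nu\|+O(1)$, by Proposition~\ref{count}(a), or directly in row~1. By \eqref{typedim}, the part of $\sY$ over the bundles of type $\nu$ has dimension at most
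$$\kappa-\bigl(\langle2\rho,\nu\rangle-i\|\nu\|\bigr)+O(1).$$
The expression in parentheses is positive for every non-zero dominant $\nu$. In the usual coordinates, it is at least $(m-2)\nu_1$ for $\Sp_m$, and at least $(m-6)\nu_1$ for $\Spin_m$ with $m$ even. For $G_2$, and for $\Spin_m$ with $m$ odd, it is the value on $\nu$ of the sum of the long positive roots. So it tends to infinity with $\nu$.

We conclude that $\L^{-\kappa}\mu(\sY)\to c\,\mu(\bun{H,\cC})$. Comparison with \eqref{first} proves the proposition.
\end{proof}

Suppose first that $\theta=1$. Insert the values of $c$ from Proposition~\ref{count}(c) into rows 1--3. We find that $\mu(\bun{H,\cC})$ is $\mm(H')\L^{(g-1)(\dim H-\dim H')}$ multiplied by
$$Z(C,\L^{-2n}),\qquad \frac{Z(C,\L^{2-2n})\,Z(C,\L^{-n})}{Z(C,\L^{1-n})},\qquad Z(C,\L^{-6}).$$
The first factor occurs for $H=\Sp_{2n}$ and $H=\Spin_{2n+1}$, the second for $H=\Spin_{2n}$, and the third for $H=G_2$. In each case the product is $\mm(H)$.

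If $\theta\ne1$, then $2\in\Sigma$ and $H$ occurs in row 4 or 5. Neither $c$ nor the right side of Proposition~\ref{recursion} depends on the gerbe. The right side is a unit, so $c$ is a unit. Hence $\mu(\bun{H,\cC})$ equals its value for the trivial gerbe, which is $\mm(H)$. This proves Theorem~\ref{twisted}, and with it Theorem~\ref{maintheorem}.\qed

\section{The Case of a Real Conic}\label{conic}

Behrend and Dhillon did not conjecture their formula in $\kvarhat$. Ekedahl \cite{Ek} showed that the torsor relations for $\PGL_n$ can fail in that ring. We show that the formula itself can fail there.

\begin{proposition}
Let $k=\mathbb R$, let $C$ be the conic without real points, and let $G=\PGL_2$. Then \eqref{conj} is false in $\kvarhat$.
\end{proposition}
\begin{proof}
The virtual Poincar\'e polynomial of the set of real points \cite{MP} is a motivic measure with values in $\Z[u]$. It has degree at most the dimension, sends $\L$ to $u$, and vanishes on varieties without real points. So it extends to $\kvarhat$. It sends the right side of \eqref{conj} to $2u^{-3}$ plus lower terms.

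Stratify $\bun{G,C}$ by the geometric splitting type $\pp(\O\oplus\O(n))$. For $n\ge1$, the stratum has dimension $-n-2$. The stratum $n=1$ has no real point, since the canonical reduction would give a line bundle of degree one on $C$. The stratum $n=0$ is $B\PGL_2$, the quotient by $\GL_3$ of a dense open subset of the space of ternary quadratic forms. So the left side of \eqref{conj} is sent to $u^{-3}$ plus lower terms.
\end{proof}

\begin{remark}\label{left}
Theorem~\ref{maintheorem} does not cover the groups with a torsion prime $\ell$ that is neither $2$ nor the characteristic, such as $\PGL_3$ over $\mathbb C$. Nor does it cover the types $F_4$, $E_6$, $E_7$ and $E_8$. For $\PGL_n$, our argument would need Propositions \ref{cd}, \ref{gerbes} and \ref{index} at such primes $\ell$. For $\ell=2$, the key fact was that the transfer of a quadratic form from a finite extension is again a quadratic form. We have no substitute for this when $\ell$ is odd.
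\end{remark}

\begin{thebibliography}{BGL}

\bibitem[Ar]{Ar} M. Artin, \emph{Brauer--Severi varieties}, Lecture Notes in Math. 917, Springer, 1982, 194--210.

\bibitem[BD]{BD} K. Behrend and A. Dhillon, \emph{On the motivic class of the stack of bundles}, Adv. Math. 212 (2007), 617--644; arXiv:math/0512640.

\bibitem[BGL]{BGL} E. Bifet, F. Ghione and M. Letizia, \emph{On the Abel--Jacobi map for divisors of higher rank on a curve}, Math. Ann. 299 (1994), 641--672.

\bibitem[BB]{BB} M. Bilu and T. Browning, \emph{A motivic circle method}, arXiv:2304.09645.

\bibitem[CNS]{CNS} A. Chambert-Loir, J. Nicaise and J. Sebag, \emph{Motivic integration}, Progress in Math. 325, Birkh\"auser, 2018.

\bibitem[Ek]{Ek} T. Ekedahl, \emph{The Grothendieck group of algebraic stacks},\\ arXiv:0903.3143.

\bibitem[FSS]{FSS} R. Fedorov, A. Soibelman and Y. Soibelman, \emph{Motivic classes of moduli of Higgs bundles and moduli of bundles with connections}, arXiv:1705.04890.

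\bibitem[Ha1]{Ha68} G. Harder, \emph{Halbeinfache Gruppenschemata \"uber vollst\"andigen Kurven}, Invent. Math. 6 (1968), 107--149.

\bibitem[Ha2]{Ha74} G. Harder, \emph{Chevalley groups over function fields and automorphic forms}, Ann. of Math. 100 (1974), 249--306.

\bibitem[HP]{HPL} V. Hoskins and S. Pepin Lehalleur, \emph{A formula for the Voevodsky motive of the moduli stack of vector bundles on a curve}, arXiv:1809.02150.

\bibitem[Li]{Li} M. Lieblich, \emph{Twisted sheaves and the period-index problem}, Compos. Math. 144 (2008), 1--31.

\bibitem[MP]{MP} C. McCrory and A. Parusi\'nski, \emph{Virtual Betti numbers of real algebraic varieties}, C. R. Acad. Sci. Paris 336 (2003), 763--768.

\bibitem[Me]{Me} A. S. Merkurjev, \emph{Simple algebras and quadratic forms}, Math. USSR-Izv. 38 (1992), 215--221.

\bibitem[Oe]{Oe} J. Oesterl\'e, \emph{Nombres de Tamagawa et groupes unipotents en caract\'eristique $p$}, Invent. Math. 78 (1984), 13--88.

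\bibitem[On]{Ono} T. Ono, \emph{On the relative theory of Tamagawa numbers}, Ann. of Math. 82 (1965), 88--111.

\bibitem[R\"o]{Ro} K. R\"okaeus, \emph{The class of a torus in the Grothendieck ring of varieties}, Amer. J. Math. 133 (2011), 939--967.

\bibitem[Se]{Se} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[We]{We} A. Weil, \emph{Adeles and algebraic groups}, Progress in Math. 23, Birkh\"auser, 1982.

\end{thebibliography}

\end{document}
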